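\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\cG{\mathcal G}
\def\cM{\mathcal M}

\title{Group trisections and a single filling lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Gay and Kirby showed that trisected smooth $4$--manifolds are classified
by their cubes of fundamental groups. We deduce their theorem from one
cut-and-paste lemma, applied first to a surface and then to three $3$--manifolds.
The lemma produces a unique handlebody filling from a free quotient of the
fundamental group, and its proof is organized by linear algebra over $\Z/2$. It
replaces the appeals to the realization theorem for splitting homomorphisms,
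Dehn's lemma, Kneser's conjecture, the sphere theorem and the
Laudenbach--Po\'enaru theorem. From the work of Papakyriakopoulos, only one use
of the loop theorem remains. We still quote the theorems of Perelman, Cerf and
Gay--Kirby, which the classification itself implies.
\end{abstract}

\maketitle

Manifolds are smooth, compact and orientable, and corners are rounded when
necessary. For integers $0\le k\le g$ we use the following notation.
\begin{itemize}
\item $\Sigma_g$ is the closed oriented surface of genus $g$, and
$S_g=\pi_1\Sigma_g$ has standard generators $a_1,b_1,\dots,a_g,b_g$.
\item A \emph{handlebody} of rank $r$ and dimension $n+1$ is a copy of
$\natural^r S^1\times B^n$. Its fundamental group is the free group $F_r$.
\item A \emph{filling} of a closed $n$--manifold $M$, with $n=2$ or $3$, is a
handlebody $V$ with $\partial V=M$. Its \emph{kernel} is the kernel of the
epimorphism $\pi_1M\to\pi_1V$. When $n=3$ the kernel is trivial.
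\end{itemize}

\begin{definition}[\cite{AGK}]
A \emph{$(g,k)$--trisection of a group $G$} is a commutative cube of epimorphisms
whose faces are pushouts and whose vertices, indexed by the subsets of
$\{1,2,3\}$, are
\[
G_\emptyset=S_g,\qquad G_{\{i\}}=F_g,\qquad G_{\{i,j\}}=F_k,\qquad
G_{\{1,2,3\}}=G.
\]
An \emph{isomorphism} of trisections consists of isomorphisms between
corresponding vertices, commuting with the edges. We call it \emph{positive} if
it acts as the identity on $H_2(S_g;\Z)$.
\end{definition}

The \emph{kernels} of a trisection are the groups $K_i=\ker(S_g\to G_{\{i\}})$.
The pushout condition says that $G_I=S_g/\prod_{i\in I}K_i$. So an isomorphism of
trisections amounts to an automorphism of $S_g$ taking each $K_i$ to $K_i'$. In
particular, trisections with equal kernels are positively isomorphic.

\begin{definition}[\cite{AGK}]
To form the \emph{connected sum} $T\#T'$, take the free product of the two cubes
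vertex by vertex, and replace the initial vertex by $S_{g+g'}$ using the pinch
map $S_{g+g'}\to S_g*S_{g'}$. The \emph{standard $(3,1)$--trisection} of $\{1\}$
is the one read from the standard genus $3$ diagram of $S^4$: in suitable
standard generators, $K_i$ is normally generated by $b_i$ and the two $a_j$ with
$j\ne i$. \emph{Stabilization} is connected sum with this trisection.
\end{definition}

\begin{definition}[\cite{GK}]
A \emph{$(g,k)$--trisection} of a closed, connected, oriented $4$--manifold is a
decomposition $X=X_1\cup X_2\cup X_3$ into $4$--dimensional handlebodies of rank
$k$ such that $\Sigma=X_1\cap X_2\cap X_3$ is a closed surface of genus $g$ and
each $V_i=X_j\cap X_l$, for $\{i,j,l\}=\{1,2,3\}$, is a filling of $\Sigma$. As
usual, near $\Sigma$ the decomposition is $\Sigma$ times three sectors of $B^2$.
We orient $\Sigma$ so that $\Sigma\times B^2$ is oriented as $X$ when the sectors
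run counterclockwise. A \emph{based, parametrized} trisection also has a base
point in $\Sigma$ and based diffeomorphisms from $\Sigma$, the $V_i$ and the
$X_i$ to their standard models, the first preserving orientation. A
\emph{trisected diffeomorphism} takes each $X_i$ to $X_i'$.
\end{definition}

By van Kampen's theorem, the fundamental groups of $\Sigma$, the $V_i$, the $X_i$
and $X$ form a group trisection $\cG(X)$. Its kernels are those of the three
fillings $V_i$. Here is the theorem to be proved.

\begin{theorem}[Abrams--Gay--Kirby \cite{AGK}]\label{T:main}
There is a map $\cM$ from group trisections to based, parametrized, trisected
$4$--manifolds with the following properties.
\begin{enumerate}
\item $\cG(\cM(T))$ is positively isomorphic to $T$, and $\cM(\cG(X))$ is related
to $X$ by an orientation preserving trisected diffeomorphism. Isomorphism classes
correspond to trisected diffeomorphism classes, and positive isomorphism classes
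to oriented ones.
\item $\cM$ takes the $(0,0)$--trisection and the standard $(3,1)$--trisection of
$\{1\}$ to the corresponding trisections of $S^4$, and it takes connected sums to
connected sums.
\item $\cM$ induces a bijection from group trisections, up to positive
isomorphism and stabilization, to closed, connected, oriented smooth
$4$--manifolds, up to orientation preserving diffeomorphism.
\end{enumerate}
\end{theorem}

Positivity has to be understood in (3), since $\mathbb{CP}^2$ and its mirror
image have isomorphic cubes. We obtain the theorem by using the next lemma twice.

\begin{lemma}\label{L:fill}
Let $M$ be a closed connected $n$--manifold and let $K$ be a normal subgroup of
$\pi_1M$ with $\pi_1M/K\cong F_r$. Suppose that either $n=2$ and $M$ has genus
$r$, or $n=3$ and $K=1$. Then $M$ has a filling with kernel $K$, and any two such
fillings are diffeomorphic by a map that is the identity on $M$.
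\end{lemma}

The proof in \cite{AGK} assembles these four assertions (existence and uniqueness
in each dimension) from separate theories. For surfaces, existence is a theorem
of Jaco \cite{Jaco}, quoted from Leininger and Reid \cite{LR}, and uniqueness
comes from Dehn's lemma. For $3$--manifolds, existence comes from Kneser's
conjecture, the Poincar\'e conjecture, the sphere theorem and the theorems of
Hurewicz and Whitehead, and uniqueness is the theorem of Laudenbach and Po\'enaru
\cite{LP}. The later treatment in \cite{BKKLR} constructs the handlebodies by
Stallings folding, and also relies on Dehn's lemma and \cite{LP}.

We prove all four assertions together. The only object involved is a set of $r$
disjoint hypersurfaces that are independent in mod $2$ homology, and the only
move is to surger one of them and keep a piece that preserves independence. We
never decompose a manifold into primes, simplify a map by homotopies, or show
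that two surfaces are isotopic in $M$ by comparing their homotopy classes.

The individual ideas have precedents. Taking preimages under a map to a wedge of
circles, and finishing with the Hopf property, is the method of \cite{LR}.
Compressing such preimages is the heart of Stallings' proof of Kneser's
conjecture \cite[Chapter 7]{Hempel}. Finding a surgery arc from a cancelling pair
of letters is in the tradition of Whitehead and Zieschang (see \cite{Stallings}),
and surgery of sphere systems is familiar from \cite{HatcherAut}. Closest to our
uniqueness argument for $n=3$ is that of Meier and Scott \cite{MS}, who prove an
equivariant form of \cite{LP} by passing through a third sphere system, with
redundant spheres, disjoint from two given ones. Moussard \cite{Moussard} has
another proof of \cite{LP}, using Heegaard splittings. What we add is the
homological bookkeeping that keeps exactly $r$ hypersurfaces throughout and lets
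one short argument serve in both dimensions.

Besides basic algebraic and differential topology, and the Hopf property (every
epimorphism $F_r\to F_r$ is injective), we quote the following. Each is already
used, directly or through its citations, by the proof in \cite{AGK}.
\begin{itemize}
\item[(a)] \emph{Schoenflies, Alexander} \cite[Theorem 1.1]{Hatcher}. For
$n=2,3$, a smooth $(n-1)$--sphere in $S^n$ is ambient isotopic to the equator.
\item[(b)] \emph{Smale, Cerf} \cite{Smale,Cerf}. For $m\le3$, every
diffeomorphism of $S^m$ extends over $B^{m+1}$.
\item[(c)] \emph{The loop theorem} \cite[Theorem 4.2]{Hempel}. If a boundary
component of a $3$--manifold $N$ is not $\pi_1$--injective, then an essential
curve in $\partial N$ bounds a properly embedded disk in $N$.
\item[(d)] \emph{Perelman} \cite{MT}. A closed simply connected $3$--manifold is
diffeomorphic to $S^3$.
\item[(e)] \emph{Dehn, Nielsen} \cite[Theorem 8.1]{FM}. Up to conjugation, every
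automorphism of $S_g$ is induced by a diffeomorphism of $\Sigma_g$.
\item[(f)] \emph{Gay, Kirby} \cite{GK}. Every closed, connected, oriented
$4$--manifold has a trisection, and any two become isotopic after connected sums
with copies of the standard $(3,1)$--trisection of $S^4$.
\end{itemize}

No proof can bypass the three deepest of these, because Theorem~\ref{T:main}
gives them back. Given (1) and (2), part (3) is (f) with diffeomorphism in place
of isotopy. Two $4$--balls glued by a diffeomorphism of $S^3$ admit a
$(0,0)$--trisection, so they form $S^4$ by (1) and (2); by the disk theorem, this
is Cerf's case of (b). Finally, let $K,L$ be the kernels of a genus $g$ Heegaard
splitting of a homotopy $3$--sphere $Y$. The connected sum of the triples
$(K,L,L)$, $(L,K,L)$ and $(L,L,K)$ is a $(3g,g)$--trisection of $\{1\}$. Realize
it by a manifold $X$. The case $n=2$ of Lemma~\ref{L:fill}, which does not use
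(d), shows that $Y$ is a connected summand of
$\partial X_1\cong\#^gS^1\times S^2$. Thus $Y\cong S^3$, by uniqueness of prime
decompositions.

The best known consequence of the theorem follows as before.

\begin{corollary}[\cite{AGK}]
Every smooth homotopy $4$--sphere is diffeomorphic to $S^4$ if and only if every
$(3k,k)$--trisection of $\{1\}$ is stably equivalent to the $(0,0)$--trisection.
\end{corollary}

\begin{proof}
A $(g,k)$--trisected manifold has Euler characteristic $2+g-3k$. It is therefore
a homotopy sphere exactly when $G=\{1\}$ and $g=3k$. Now apply
Theorem~\ref{T:main}(3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:fill}]
Brackets denote classes in $H_{n-1}(M;\Z/2)$. A \emph{system} is a union
$C=c_1\cup\dots\cup c_r$ of disjoint closed connected two-sided hypersurfaces
such that the $[c_i]$ are linearly independent and every loop in $C$ lies in $K$.
The last condition makes sense because $K$ is normal. Independence implies that
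$M\setminus C$ is connected, since otherwise the boundary of one component would
give a relation.

\smallskip
\emph{Existence.} Induce $\pi_1M\to F_r$ by a map from $M$ to a wedge of $r$
circles, transverse to the midpoint of each circle. The preimages $P_1,\dots,P_r$
of the midpoints are disjoint two-sided hypersurfaces whose loops lie in $K$. A
loop mapping to the $j$th generator has mod $2$ intersection number $\delta_{ij}$
with $P_i$, so the $[P_i]$ are independent. Hence the components of the $P_i$
span a space of dimension at least $r$, and some $r$ of them form a system $C$.

We may take $C$ to consist of spheres. This is automatic for $n=2$. For $n=3$,
choose $C$ of least total genus, let $N$ be $M$ cut along $C$, and suppose some
$c_i$ has positive genus. If all components of $\partial N$ were
$\pi_1$--injective in $N$, then $\pi_1M$ would be an iterated HNN extension of
$\pi_1N$, and $\pi_1c_i$ would inject into it. But its image lies in $K=1$. So by
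(c) some $c_j$ can be compressed along a disk whose interior misses $C$. The
compressed surface has the same class as $c_j$, and its loops are homotopic into
$c_j$. Each of its one or two components has smaller genus than $c_j$, and one of
them has class outside the span of the other members of $C$. Using that component
in place of $c_j$ contradicts minimality.

Surgery on the spheres $c_i$ now gives a connected manifold $M_0$ with
\[
M\cong M_0\mathbin{\#}\big(\#^r S^1\times S^{n-1}\big).
\]
If $n=2$, then $M_0$ has genus zero. If $n=3$, the projection
$F_r\cong\pi_1M_0*F_r\to F_r$ is injective by the Hopf property, so $M_0$ is
simply connected and (d) applies. Either way $M_0\cong S^n$. So we can attach
$n$--handles to $M\times[0,1]$ along $C\times\{1\}$ and cap off with a ball.
Upside down, the result is a filling $V$ of rank $r$. Its kernel is normally
generated by the loops in $C$, so it is contained in $K$. It equals $K$ by the
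Hopf property for $\pi_1V\to\pi_1M/K$.

\smallskip
\emph{Uniqueness.} Let $V$ and $V'$ be fillings with kernel $K$; both have rank
$r$. Say that $C=c_1\cup\dots\cup c_r$ is a \emph{meridian system} of $V$ if the
$c_i$ bound disjoint properly embedded $n$--balls $D_i$ that cut $V$ into a ball
$B$. The cocores of the $1$--handles provide an example. A meridian system is a
system: its loops die in $V$, and its complement in $M$ is connected, so it has
dual loops. We use the following exchange rule.

\begin{itemize}
\item[$(*)$] \emph{If $C$ is a meridian system of $V$ and $d\subset M\setminus C$
is an $(n-1)$--sphere, then $[d]=\sum_{i\in I}[c_i]$ for a unique set $I$. For
any $i\in I$, replacing $c_i$ by $d$ gives another meridian system of $V$.}
\end{itemize}

Indeed, $d$ lies in $\partial B$ and misses the two copies $D_i^\pm$ of each
$D_i$. By (a) we may regard $B$ as a round ball with equator $d$, so $d$ bounds
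an $n$--ball $D$ cutting $B$ into two half-balls. Let $I$ be the set of $i$ for
which $D_i^+$ and $D_i^-$ lie in opposite hemispheres. One hemisphere, with the
$D_j^\pm$ removed, is a mod $2$ homology in $M$ from $d$ to $\sum_{i\in I}c_i$.
For $i\in I$, cutting $V$ along $D$ and the $D_j$ with $j\ne i$ leaves the two
half-balls joined along $D_i$, and this is a ball. This proves $(*)$.

Fix a meridian system $C'$ of $V'$. Among the meridian systems $C$ of $V$
transverse to $C'$, choose one for which $C\cap C'$ has fewest components.
Suppose that $C\cap C'\neq\emptyset$. Then there is an $(n-1)$--disk
$\delta\subset C'$ that meets $C$ only in $\partial\delta$, and does so from a
single side of a single $c_i$:
\begin{itemize}
\item If $n=3$, take the disk bounded by a circle of $C\cap C'$ that is innermost
on $C'$.
\item If $n=2$, take a curve of $C'$ that meets $C$. Its signed crossings with
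$C$ spell a nonempty word in the basis of $\pi_1V$ dual to the $D_i$. The curve
lies in $K$, so the word is trivial and contains two adjacent inverse letters.
Take the arc between these two crossings.
\end{itemize}
Surger $c_i$ along $\delta$ and push the result slightly to the side of $\delta$.
This gives spheres $d_1,d_2\subset M\setminus C$ with $[d_1]+[d_2]=[c_i]$.
Together they meet $C'$ in fewer components than $c_i$ does, since
$\partial\delta$ has been removed. The class $[c_i]$ occurs in the expansion of
one of $[d_1],[d_2]$, and by $(*)$ that sphere can replace $c_i$. This
contradicts minimality, so $C\cap C'=\emptyset$.

Now bring the members of $C'$ into $C$ one at a time. The next member is disjoint
from the current meridian system, and its class is independent of the members of
$C'$ already brought in. Its expansion thus involves a surviving member of $C$,
which it can replace by $(*)$. After $r$ steps we see that $C'$ is a meridian
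system of $V$ as well as of $V'$.

Thus $V$ and $V'$ are both built from $M\times[0,1]$ by attaching $n$--handles
along $C'$ and then one $(n+1)$--handle. The spheres of $C'$ have codimension one
in $M$, so there is no choice of framing. The identity of $M\times[0,1]$ extends
over the $n$--handles by (b) with $m=n-1$, and over the last handle by (b) with
$m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $T$ have kernels $K_1,K_2,K_3$. The lemma with $n=2$ gives fillings $V_i$ of
$\Sigma_g$ with these kernels. Choose three disjoint arcs in $\partial B^2$,
numbered counterclockwise, and attach $V_i\times[-1,1]$ to $\Sigma_g\times B^2$
along $\Sigma_g$ times the $i$th arc. The resulting manifold $W$ has three
boundary components $V_j\cup_{\Sigma_g}V_l$, with fundamental groups
$S_g/K_jK_l\cong F_k$. The lemma with $n=3$ fills each of them with a handlebody
of rank $k$. Let $\cM(T)$ be the closed manifold obtained, oriented by
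$\Sigma_g\times B^2$. The $V_i\times\{0\}$, prolonged radially to
$\Sigma_g\times\{0\}$, cut it into three pieces, each a filling with a collar
added. This is a trisection. Parametrize its central surface by the identity and
the other pieces by any based diffeomorphisms. Then $\cG(\cM(T))$ has the same
kernels as $T$, so the two are positively isomorphic.

Next let $X$ and $X'$ be trisected, and let $h$ be an isomorphism from $\cG(X)$
to $\cG(X')$. By (e) it is induced, up to conjugation, by a diffeomorphism
$\phi\colon\Sigma\to\Sigma'$, which takes each $K_i$ to $K_i'$. The lemma with
$n=2$ extends $\phi$ to diffeomorphisms $V_i\to V_i'$, which we make products on
collars. A regular neighborhood of $V_1\cup V_2\cup V_3$ in $X$ has the form $W$
above, and likewise in $X'$. Taking products with $B^2$ and $[-1,1]$ therefore
gives a diffeomorphism $W\to W'$ respecting the sectors. What remains on each
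side is three $4$--dimensional handlebodies, and the lemma with $n=3$ extends the
map over them. We obtain a trisected diffeomorphism equal to
$\phi\times\mathrm{id}$ near $\Sigma$. It preserves orientation when $h$ is
positive (for $g=0$, choose $\phi$ to preserve orientation).

Conversely, a trisected diffeomorphism restricts to a diffeomorphism of central
surfaces that matches the kernels. It thus gives an isomorphism of cubes, which
is positive if orientation is preserved. Since $\cG(\cM(\cG(X)))$ is positively
isomorphic to $\cG(X)$, all of (1) follows.

By (1), to identify $\cM(T)$ it is enough to exhibit a trisected manifold with
the same kernels as $T$. The standard $(0,0)$-- and $(3,1)$--trisections of $S^4$
have the required kernels by definition. The connected sum $X\#X'$, formed at
points of the central surfaces, has central surface $\Sigma\#\Sigma'$ and
fillings $V_i\natural V_i'$. The inclusion of the surface into the $i$th filling
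induces
\[
S_{g+g'}\longrightarrow S_g*S_{g'}\longrightarrow (S_g/K_i)*(S_{g'}/K_i'),
\]
where the first arrow is the pinch map. So $\cM(T)\#\cM(T')$ has the same kernels
as $T\#T'$. This proves (2).

By (1) and (2), positive isomorphism and stabilization do not change the oriented
manifold underlying $\cM(T)$, so the map in (3) is well defined. It is onto by
(1) and the existence part of (f). If $\cM(T)$ and $\cM(T')$ are diffeomorphic as
oriented manifolds, then by the uniqueness part of (f) they have stabilizations
related by an orientation preserving trisected diffeomorphism. By (2) and (1),
the corresponding stabilizations of $T$ and $T'$ are positively isomorphic. Hence
the map is also injective.
\end{proof}

\end{document}
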